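\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Tr}{{\rm Trace}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\HdR}{H_{\rm dR}^0}

\begin{document}

\title{Normal bases and the zeroth noncommutative de Rham cohomology of $\F_p[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each monic irreducible $m\in\F_p[x]$ of degree $d$ defines a differential calculus on $\F_p[x]$. The main theorem of Bassett and Majid states that $\HdR(\F_p[x];m)=\F_p[x^{p^d}-x]$ if and only if $\Tr(m)\ne0$. We show that this is false as stated, for example for $m=(x-1)^3-2$ over $\F_7$. We prove in a few lines that, for every $m\ne x$, the cohomology is generated by $\prod_{v\in V}(x-v)$, where $V$ is the $\F_p$-span of the roots of $m$. The correct condition is therefore that the roots form a normal basis. The trace criterion follows in exactly the degrees where it is true, namely the powers of $p$ and the primes having $p$ as a primitive root. We also settle the accompanying conjecture for trace zero, and give a short proof of the Bassett--Majid description of $\F_p[x]/(x^{p^d}-x)$ as a cocycle extension.
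\end{abstract}
\maketitle

\section{Introduction}

In characteristic $p$, a polynomial with zero derivative need not be constant. Bassett and Majid \cite{BM} asked what becomes of this phenomenon when the derivative is replaced by one of the noncommutative differential calculi of \cite{Maj}. Such a calculus is labelled by a monic irreducible $m\in\F_p[x]$, of degree $d$ say. For $m\ne x$ its differential is a finite difference whose step is a root $\mu\in\F_{p^d}$ of $m$, so the zeroth cohomology consists of the polynomials over $\F_p$ with period $\mu$. It contains $g_d=x^{p^d}-x$, and $m$ is called \emph{regular} if $\HdR(\F_p[x];m)=\F_p[g_d]$.

The main theorem \cite[Thm.~3.4]{BM} asserts that $m$ is regular if and only if $\Tr(m)\ne0$. \emph{The `if' part is false, so the theorem cannot be proved in its stated generality.} Over $\F_7$, the irreducible cubic $(x-1)^3-2$ has trace $3$, yet its cohomology contains $x^{49}+2x^7+4x$, whose degree is too small for it to be a polynomial in $g_3=x^{343}-x$. Example~\ref{counter} verifies this and gives a second counterexample over $\F_2$. The error in \cite{BM} is in the first step of the induction, which assumes that an element of nonzero trace generates a normal basis.

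Our main result (Theorem~\ref{main}) computes the cohomology for every $m\ne x$, and shows that $m$ is regular precisely when its roots are linearly independent over $\F_p$. The idea is that a polynomial over $\F_p$ with period $\mu$ also has every conjugate of $\mu$ as a period, so it is constant on their span. This replaces the nested induction, the binomial expansions and the auxiliary lemmas of \cite{BM}, and the proof needs only the Frobenius map and the factor theorem. We then find exactly the pairs $(p,d)$ for which the trace criterion holds (Corollary~\ref{trace}), and do the same for the conjecture made in \cite{BM} for trace zero (Corollary~\ref{conj}).

The finite field ingredients are known. That the polynomials invariant under a finite group of translations are generated by the product over that group appears in Reis \cite[Thm.~1]{Reis}, and the division step in our proof is the one used there. See also Zhu and Wu \cite[Lem.~2.2]{ZW}, who include the descent of this product to the ground field. The description of such products through the Frobenius action goes back to Ore \cite{Ore}. Nonzero trace was shown to imply normality in $p$-power degree by Perlis \cite{Per} and in the primitive root case by Pei, Wang and Omura \cite{PWO}. Chang, Truong and Reed \cite{CTR} showed that there are no other such degrees, with later proofs in \cite{Hac,HHC}. Our contribution is to apply these ideas to the cohomology, and we prove what we use of them.

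Section~\ref{secAd} concerns the quotients $A_d=\F_p[x]/(g_d)$. We compute their zeroth cohomology and then turn to the cocycle extension theorem \cite[Thm.~4.6]{BM}, which is also described there as a main result. That theorem is correct, and we obtain all of it from Lagrange interpolation and one partial fraction identity (Theorem~\ref{cocycle}).

\section{Preliminaries}

Throughout, $p$ is a prime, $m\in\F_p[x]$ is monic irreducible of degree $d$, and $K=\F_p[\mu]/(m(\mu))=\F_{p^d}$. We write
\[ g_d=x^{p^d}-x,\quad h_d=x+x^p+\cdots+x^{p^{d-1}}.\]

\subsection{The calculus associated to $m$}
For $m\ne x$, the $1$-forms are $\Omega^1=K[x]$, with left action by multiplication and
\[ \omega\cdot f=f(x+\mu)\omega,\quad \extd f=(f(x+\mu)-f(x))\mu^{-1},\quad f\in\F_p[x],\ \omega\in K[x].\]
Since $\HdR$ is the kernel of $\extd$ on functions,
\begin{equation}\label{period}
\HdR(\F_p[x];m)=\{f\in\F_p[x]\ |\ f(x+\mu)=f(x)\}.
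\end{equation}
For $m=x$ the calculus is the classical one, with $\extd f=f'\extd x$.

The roots of $m$ are $\mu,\mu^p,\dots,\mu^{p^{d-1}}$, and their sum is $\Tr(m)=h_d(\mu)$. We call $m$ \emph{normal} if they are linearly independent over $\F_p$. In general we let $V_m\subseteq K$ be their $\F_p$-span and set
\[ L_m(x)=\prod_{v\in V_m}(x-v).\]
This is all that is needed for Theorem~\ref{main}.

\subsection{The Frobenius action}
To compare normality with the trace, we let $\F_p[t]$ act on $K$ through $F(v)=v^p$. The \emph{order} of $v\in K$ is the monic generator of the ideal $\{a\in\F_p[t]\ |\ a(F)v=0\}$, and it divides $t^d-1$. Let $a_m=\sum_i c_it^i$ be the order of $\mu$. Then $\deg a_m=\dim V_m$, and
\begin{equation}\label{ore}
L_m=\sum_i c_ix^{p^i}
\end{equation}
because both sides are monic of degree $|V_m|$ and vanish on $V_m$. Writing $\tau_n=1+t+\cdots+t^{n-1}$, we have
\begin{equation}\label{dict}
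m\text{ is normal}\iff a_m=t^d-1,\qquad \Tr(m)=0\iff a_m\mid\tau_d.
\end{equation}
For a prime $\ell\ne p$, the roots of $\tau_\ell$ are the primitive $\ell$-th roots of unity, whose degree over $\F_p$ is the multiplicative order of $p$ modulo $\ell$. Hence $\tau_\ell$ is irreducible if and only if $p$ is a primitive root modulo $\ell$.

We also use the normal basis theorem \cite[Thm.~2.35]{LN}: there is $\nu\in\F_{p^d}$ such that $\nu,\nu^p,\dots,\nu^{p^{d-1}}$ is an $\F_p$-basis. Equivalently, $\nu$ has order $t^d-1$.

\begin{lemma}\label{orders}
A monic divisor $a$ of $t^d-1$ equals $a_m$ for some $m$ of degree $d$ if and only if $a\nmid t^e-1$ for every divisor $e<d$ of $d$.
\end{lemma}
\begin{proof}
If $ab=t^d-1$ then $b(F)\nu$ has order $a$, so elements of order $a$ exist in $\F_{p^d}$. Such an element lies in $\F_{p^e}$ if and only if $a\mid t^e-1$, and it has degree $d$ if and only if it lies in no proper subfield.
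\end{proof}

\subsection{Cleft extensions}
The following is used only in Section~\ref{secAd}. Let $H$ be a Hopf algebra, with coproduct $\Delta a=a_{(1)}\tens a_{(2)}$, counit $\eps$ and antipode $S$. Let $A$ be a commutative right $H$-comodule algebra with coinvariant subalgebra $C$. The extension is \emph{cleft} \cite{DT} if there is a unital comodule map $\phi:H\to A$ with a convolution inverse $\phi^{-1}$. Its cocycle is
\begin{equation}\label{chi}
\chi(a\tens b)=\phi(a_{(1)})\phi(b_{(1)})\phi^{-1}(a_{(2)}b_{(2)}),
\end{equation}
and $C\tens_\chi H$ denotes $C\tens H$ with the product
\[ (c\tens a)(c'\tens b)=cc'\chi(a_{(1)}\tens b_{(1)})\tens a_{(2)}b_{(2)}.\]

\section{Computation of $\HdR(\F_p[x];m)$}

We begin with the corrected form of the theorem.

\begin{theorem}\label{main}
For every monic irreducible $m\ne x$,
\[ \HdR(\F_p[x];m)=\F_p[L_m].\]
A monic irreducible is regular if and only if it is normal.
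\end{theorem}
\begin{proof}
The set $V_m$ is permuted by $v\mapsto v^p$ and by $v\mapsto v-\mu$. Hence $L_m$ has coefficients in $\F_p$ and has period $\mu$, so $\F_p[L_m]\subseteq\HdR$.

Conversely, let $f\in\HdR$ be nonconstant. Applying Frobenius repeatedly to the coefficients in $f(x+\mu)=f(x)$ shows that every $\mu^{p^i}$ is a period of $f$. Sums of periods are periods, so $f(v)=f(0)$ for all $v\in V_m$. Therefore
\[ f=f(0)+L_mf_1,\quad f_1\in\F_p[x].\]
As $f$ and $L_m$ have period $\mu$, so does $f_1$. By induction on the degree, $f_1\in\F_p[L_m]$, and hence $f\in\F_p[L_m]$.

If $m$ is normal then $V_m=K$ and $L_m=g_d$. If not, then $0<\deg L_m<p^d$, so $L_m\notin\F_p[g_d]$. Finally, $m=x$ is not normal, and it is not regular because $g_1'=-1\ne0$.
\end{proof}

Nonzero trace excludes only one linear relation among the roots, and others can occur. The following examples can be checked directly from (\ref{period}), since an additive polynomial has period $\mu$ exactly when it vanishes at $\mu$.

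\begin{example}\label{counter}
(1) Let $p=7$ and $m=(x-1)^3-2$. This is irreducible because the cubes in $\F_7$ are $0,\pm1$. Put $\alpha=\mu-1$, so that $\alpha^3=2$ and $\alpha^7=4\alpha$. The roots are $1+\alpha$, $1+4\alpha$, $1+2\alpha$, with sum $3\ne0$. The additive polynomial
\[ x^{49}+2x^7+4x\]
takes the value $1+2+4=0$ at $1$ and the value $(16+8+4)\alpha=0$ at $\alpha$, so it vanishes at $\mu$. It thus lies in $\HdR$ and has degree less than $7^3$. Hence $m$ is not regular.

(2) Let $p=2$ and $m=x^6+x^5+x^3+x^2+1$, so that $(x^2+x+1)m=x^8+x+1$. A root $\mu$ of $m$ obeys $\mu^8=\mu+1$, whence $\mu^{64}=\mu$ and $\mu\notin\F_8$. If $\mu\in\F_4$ then $\mu^2+\mu+1=0$, making $\mu$ a double root of the separable polynomial $x^8+x+1$. So $m$ is irreducible, and its trace is $1$. Since $g_3(\mu)=1$, the additive polynomial $g_3^2+g_3=x^{16}+x^8+x^2+x$ lies in $\HdR$. Its degree is less than $2^6$, so $m$ is not regular.
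\end{example}

We next recover \cite[Thm.~3.4]{BM} in every degree in which it is true. In view of Theorem~\ref{main}, this is the classification in \cite{Per,PWO,CTR}, for which we include a short argument.

\begin{corollary}\label{trace}
Every regular $m$ has $\Tr(m)\ne0$. The converse holds for all $m$ of degree $d$ if and only if either $d=p^s$ with $s\ge0$, or $d\ne p$ is a prime modulo which $p$ is a primitive root.
\end{corollary}
\begin{proof}
Linearly independent roots have nonzero sum, which gives the first claim. Now suppose $\Tr(m)\ne0$, that is, $a_m\nmid\tau_d$. If $d=p^s$, every proper divisor of $t^d-1=(t-1)^d$ divides $\tau_d=(t-1)^{d-1}$, so $a_m=t^d-1$. In the primitive root case $\tau_d$ is irreducible, so $a_m$ is $t-1$ or $t^d-1$, and the former is excluded by $\mu\notin\F_p$. In both cases $m$ is normal, hence regular.

For any other $d$, choose a prime $\ell\ne p$ dividing $d$ and a monic irreducible factor $q$ of $\tau_\ell$ of least degree. Then $q(1)\ne0$, since $\tau_\ell(1)=\ell\ne0$. Also $\deg q<d/2$, because either $\ell\le d/2$, or $\ell=d$ and $\tau_\ell$ is reducible. So $(t^d-1)/q$ has degree greater than $d/2$, and by Lemma~\ref{orders} it equals $a_m$ for some $m$ of degree $d$. It does not divide $\tau_d=(t^d-1)/(t-1)$, since $t-1\nmid q$. By (\ref{dict}), this $m$ has nonzero trace and is not normal.
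\end{proof}

The enumeration of regular calculi changes accordingly. The elements of order $t^d-1$ are the $b(F)\nu$ with $b$ a unit of $\F_p[t]/(t^d-1)$, and each normal $m$ has $d$ of them as roots. The number of regular $m$ of degree $d$ is therefore the classical number of normal bases \cite{Ore},
\[ \frac{p^d}{d}\prod_{q\mid t^d-1}\left(1-p^{-\deg q}\right),\]
where $q$ runs over the distinct monic irreducible factors. For $p=2$ and $d=6$ this is $4$. The formula in \cite[Cor.~3.5]{BM}, which counts the $m$ of nonzero trace, gives $5$.

For $d>1$, it was conjectured in \cite[Conj.~3.6]{BM} that $\HdR(\F_p[x];m)=\F_p[h_d]$ if and only if $\Tr(m)=0$. This too holds only in special degrees.

\begin{corollary}\label{conj}
Let $d>1$. Then $\HdR(\F_p[x];m)=\F_p[h_d]$ if and only if $a_m=\tau_d$, and in that case $\Tr(m)=0$. Every $m$ of degree $d$ and trace zero has this cohomology if and only if either $d\ne p$ is a prime modulo which $p$ is a primitive root, or $(p,d)$ is one of $(2,2),(3,3),(2,4)$.
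\end{corollary}
\begin{proof}
Two monic polynomials without constant term generate the same subalgebra only if they are equal. The first claim thus follows from Theorem~\ref{main}, (\ref{ore}) and (\ref{dict}). By Lemma~\ref{orders}, a counterexample of degree $d$ exists if and only if $\tau_d$ has a monic divisor $a\ne\tau_d$ that divides no $t^e-1$ with $e\mid d$ and $e<d$.

There is no such $a$ when $\tau_d$ is irreducible, which covers the primitive root case and $(2,2)$. For $(3,3)$ and $(2,4)$, the proper divisors of $\tau_d=(t-1)^{d-1}$ divide $t-1$ and $t^2-1$ respectively, so again there is none. In the remaining cases we can choose $a$ as follows.
\begin{enumerate}
\item If $d=p\ge5$, take $a=(t-1)^2$.
\item If $d\ne p$ is prime and $\tau_d$ is reducible, take an irreducible factor. It is not $t-1$, since $\tau_d(1)\ne0$.
\item If $d=4$ and $p$ is odd, take $a=t^2+1$.
\item If $d>4$ is composite with least prime factor $\ell$, take $a=\tau_d/\tau_\ell$. Its degree $d-\ell$ exceeds $d/\ell$, the largest proper divisor of $d$.\qedhere
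\end{enumerate}
\end{proof}

\begin{example}
For $p\ge5$, a root of $m=x^p-x-1$ has the $p$ conjugates $\mu+i$, $i\in\F_p$, so $m$ is irreducible. Its trace is zero and $a_m=(t-1)^2$. The cohomology is therefore $\F_p[x^{p^2}-2x^p+x]$, which is larger than $\F_p[h_p]$. For $p=2$, Corollaries~\ref{trace} and~\ref{conj} show that the theorem and the conjecture of \cite{BM} both first fail at $d=6$. This explains why the computations for $d\le4$ in \cite[Ex.~3.7]{BM} agree with them.
\end{example}

\section{The quotient Hopf algebras $A_d$}\label{secAd}

We give $\F_p[x]$ the coproduct $\Delta f=f(x+y)$, where $\F_p[x]\tens\F_p[x]=\F_p[x,y]$, and the counit $\eps f=f(0)$. As $g_d$ is primitive, $A_d=\F_p[x]/(g_d)$ is a Hopf algebra. For any $m\ne x$ of degree $d$, the polynomial $g_d$ has period $\mu$, so the calculus descends to $A_d$ with $1$-forms $K[x]/(g_d)$.

\begin{corollary}
Let $m\ne x$ have degree $d$ and let $r=\dim V_m$. Then $\HdR(A_d;m)$ has basis $\{L_m^i\ |\ 0\le i<p^{d-r}\}$. In particular, it equals $\F_p1$ if and only if $m$ is normal.
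\end{corollary}
\begin{proof}
Represent an element of $A_d$ by $f$ of degree less than $p^d$. Then $\extd f$ also has degree less than $p^d$, so it vanishes modulo $g_d$ only if it vanishes in $K[x]$. Now apply Theorem~\ref{main}, noting that $\deg L_m=p^r$.
\end{proof}

Thus the connectedness result \cite[Cor.~4.1]{BM} remains true, provided `regular' keeps its cohomological meaning and is not replaced by the trace condition.

We turn to the algebraic structure of $A_d$, which does not involve $m$. Let $\psi(f)=f(x+1)$ and $C=\F_p[g_1]$, and as in \cite{BM} put
\[ \delta_i=-\frac{g_1}{x-i}=1-(x-i)^{p-1},\quad i\in\F_p.\]
Clearly $\delta_i(j)=\delta_{i,j}$ and $\psi(\delta_i)=\delta_{i-1}$. Indices below run over $\F_p$.

\begin{lemma}\label{delta}
The $\delta_i$ form a basis of $\F_p[x]$ as a $C$-module, and
\begin{equation}\label{interp}
\sum_i\delta_i=1,\quad \Delta\delta_i=\sum_j\delta_{i-j}\tens\delta_j,
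\end{equation}
\begin{equation}\label{prods}
\delta_i\delta_j=-g_1\frac{\delta_i-\delta_j}{i-j}\quad(i\ne j),\qquad \delta_i^2=\delta_i+g_1\sum_{k\ne0}\frac{\delta_{i+k}-\delta_i}{k}.
\end{equation}
\end{lemma}
\begin{proof}
By Lagrange interpolation, $f(y)=\sum_jf(j)\delta_j(y)$ for any polynomial $f$ of degree less than $p$ in $y$, with coefficients in $\F_p[x]$. Taking $f=1$ and $f=\delta_i(x+y)$ gives (\ref{interp}). Interpolation also shows that the $\delta_i$ are an $\F_p$-basis of the polynomials of degree less than $p$, so repeated division by $g_1$ shows that they are a $C$-basis of $\F_p[x]$. The first identity in (\ref{prods}) is $g_1^2$ times
\[ \frac1{(x-i)(x-j)}=\frac1{i-j}\left(\frac1{x-i}-\frac1{x-j}\right).\]
The second follows from it and $\delta_i^2=\delta_i-\sum_{k\ne0}\delta_i\delta_{i+k}$.
\end{proof}

In particular, the images of the $\delta_i$ under the quotient map $\pi:\F_p[x]\to A_1$ form a basis of orthogonal idempotents. We denote them by the same symbols and define the linear map $\phi:A_1\to\F_p[x]$ by $\phi(\delta_i)=\delta_i$.

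\begin{theorem}[{\cite[Thm.~4.6]{BM}}]\label{cocycle}
With the coaction $f\mapsto\sum_j\psi^j(f)\tens\delta_j$, the algebra $\F_p[x]$ is a cleft extension of $C$ by $A_1$. The map $c\tens a\mapsto c\phi(a)$ is an isomorphism of Hopf algebras $C\tens_\chi A_1\to\F_p[x]$, where the left side has the tensor product coalgebra. For $p>2$ and $j\ne0$,
\[ \chi(\delta_0\tens\delta_0)=1,\quad \chi(\delta_0\tens\delta_j)=\chi(\delta_j\tens\delta_0)=\frac{g_1}{j},\quad \chi(\delta_j\tens\delta_j)=-\frac{g_1}{j},\]
and $\chi$ vanishes on the other pairs. For $p=2$, $\chi(\delta_i\tens\delta_j)=g_1+\delta_{i,0}\delta_{j,0}$. With the same formulae, $A_d\cong C_d\tens_\chi A_1$ for all $d\ge1$, where $C_d=A_d^\psi=\F_p[g_1]/(h_d(g_1))$.
\end{theorem}
\begin{proof}
The stated coaction is $(\id\tens\pi)\Delta$, since $f(x+y)$ and $\sum_jf(x+j)\delta_j(y)$ agree at every $y\in\F_p$. Its coinvariants are the $\psi$-fixed elements. As $\psi$ is $C$-linear and permutes the basis $\delta_i$ cyclically, these form $C\sum_i\delta_i=C$. By (\ref{interp}), $\phi$ is a unital coalgebra map, so it has convolution inverse $S\circ\phi$. Since also $\pi\circ\phi=\id$, it is a comodule map. Hence the extension is cleft.

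Let $\chi(\delta_i\tens\delta_j)\in C$ be the coefficient of $\delta_0$ in $\delta_i\delta_j\in\F_p[x]$. Applying $\psi^k$, which sends $\delta_k$ to $\delta_0$, identifies all the other coefficients:
\[ \delta_i\delta_j=\sum_k\chi(\delta_{i-k}\tens\delta_{j-k})\delta_k.\]
Because the $\delta_k$ are orthogonal idempotents in $A_1$, this says that
\[ \phi(a)\phi(b)=\chi(a_{(1)}\tens b_{(1)})\phi(a_{(2)}b_{(2)}),\quad a,b\in A_1.\]
Convolving with $a\tens b\mapsto\phi^{-1}(ab)$ shows that $\chi$ is the cocycle (\ref{chi}). The same identity shows that $c\tens a\mapsto c\phi(a)$, which is bijective by Lemma~\ref{delta}, is an algebra map. It is also a coalgebra map, because $g_1$ is primitive and both $\phi$ and the product of $\F_p[x]$ are coalgebra maps.

The sum $\sum_{k\ne0}1/k$ is $0$ for $p>2$ and $1$ for $p=2$. So (\ref{prods}) gives $\delta_i^2=\delta_i+g_1\sum_{k\ne0}\delta_{i+k}/k$ for $p>2$, and $\delta_i^2=\delta_i+g_1$, $\delta_0\delta_1=g_1$ for $p=2$. Reading off the coefficient of $\delta_0$ in each product gives the stated values of $\chi$.

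Finally, $h_d(g_1)=g_d$ by telescoping, so $g_d\in C$. Hence $A_d$ is free over $C/(h_d(g_1))$ with basis the $\delta_i$, and the argument applies to it unchanged.
\end{proof}

\end{document}
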